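\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\title{Exact Asymptotics of the Fisher Information on Wiener Chaos\\
under a Universal Fourth Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a multiple Wiener-It\^o integral of order $q\geq2$ with unit variance, and let
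$\kappa_3,\kappa_4$ be its third and fourth cumulants. We prove that if $\kappa_4\leq 1/7$, whatever
the value of $q$, then the relative Fisher information of $F$ is finite and equal to
$(\kappa_3^2/2+\kappa_4^2/6)(1+O_q(\sqrt{\kappa_4}))$. This gives the optimal form of an inequality of
Nourdin and Nualart, and replaces their nondegeneracy hypothesis by a numerical condition.
The main step is a bound for the negative moments of the norm of the Malliavin derivative up to
the order $3/(5\kappa_4)$, a range which is optimal up to a factor $20$ in every chaos. Its proof
relies on plurisubharmonic functions. As an illustration, we find the exact rate of convergence in
Fisher information for the quadratic variation of the fractional Brownian motion.
\end{abstract}

\noindent\textbf{Keywords:} Fisher information; relative entropy; Fourth Moment Theorem;
Malliavin calculus; small ball probabilities; plurisubharmonic functions.

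\section{Introduction}

According to the Fourth Moment Theorem of Nualart and Peccati \cite{NuPe}, a normalized element of
a fixed Wiener chaos is nearly Gaussian when its fourth moment is near $3$. This paper deals with the
version of that statement in which proximity is measured by the Fisher information. Two questions
arise. How near to $3$ must the fourth moment be for the Fisher information to be finite? And how
large is the Fisher information then?

Let $F$ be a centered random variable with unit variance and density $p_F$, and let $N\sim N(0,1)$
have density $p_N$. The {\it score} $s_F=p_F'/p_F$ is characterized by
\begin{equation}\label{score}
E[g'(F)]=-E[s_F(F)g(F)],\qquad g\in C_c^\infty(\R).
\end{equation}
The {\it Fisher information} is $J(F)=E[s_F(F)^2]$, with $J(F)=\infty$ if there is no square
integrable score, and the {\it relative entropy} is $D(F\|N)=\int p_F\log(p_F/p_N)$. One has
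$J(F)-1=E[(s_F(F)+F)^2]$ and, with $d_{TV}$ the total variation distance,
\begin{equation}\label{chain}
4\,d_{TV}(F,N)^2\leq 2D(F\|N)\leq J(F)-1;
\end{equation}
see the introduction of \cite{NN}. We write
\[
\kappa_3=E[F^3],\qquad \kappa_4=E[F^4]-3,\qquad \m=\max\{|\kappa_3|,\kappa_4\}.
\]

Suppose that $F$ belongs to the Wiener chaos $\mathcal H_q$ of order $q\geq2$, so that $\kappa_4>0$,
and let $DF$ be its Malliavin derivative. Nourdin and Nualart \cite[Theorem 1.1]{NN} proved that, for
$\e>0$ and $\eta\geq1$,
\begin{equation}\label{NN}
E[\|DF\|^{-4-\e}]\leq\eta\quad\Longrightarrow\quad J(F)-1\leq c(q,\e,\eta)\,\kappa_4 .
\end{equation}
Our main result identifies the true size of $J(F)-1$, under a condition which involves neither $DF$
nor $q$.

\begin{thm}\label{main}
Let $q\geq2$ and let $F\in\mathcal H_q$ have unit variance. If $\kappa_4\leq 1/7$, then
\begin{align}
\Big|J(F)-1-\frac{\kappa_3^2}{2}-\frac{\kappa_4^2}{6}\Big|&\leq C\sqrt{\kappa_4}\;\m^2,\label{mainJ}\\
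\Big|D(F\|N)-\frac{\kappa_3^2}{12}-\frac{\kappa_4^2}{48}\Big|&\leq C\sqrt{\kappa_4}\;\m^2,\label{mainD}
\end{align}
where $C$ depends only on $q$.
\end{thm}

One consequence is a two-sided estimate valid on the whole chaos.

\begin{cor}\label{cor}
For each $q\geq2$ there exist $c,C>0$ such that every $F\in\mathcal H_q$ with unit variance satisfies
\begin{equation}\label{all}
c\,\m^2\leq 1-\frac1{J(F)}\leq C\,\m^2 .
\end{equation}
In particular, under the hypothesis of \eqref{NN}, one has
$c\,\m^2\leq J(F)-1\leq C(q,\e,\eta)\,\m^2$.
\end{cor}

Let us place these statements in the literature. The quantity $\m^2$ is at most a constant times
$\kappa_4$, and it equals $\kappa_4^2$ when $q$ is odd. That $\m$ is the optimal rate in the Fourth
Moment Theorem was shown by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} for smooth test
functions, by Nourdin and Peccati \cite{NPopt} for the total variation distance, and by Ebina,
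Nourdin and Peccati \cite{ENP} for Sobolev norms of the density; see Chen, Chen and Liu \cite{CCL}
for random vectors. Mansanarez, Poly and Swan \cite{MPS} obtained Edgeworth expansions of every
order in total variation. For the entropy, Nourdin, Peccati and Swan \cite{NPS} proved a bound of
order $\kappa_4|\log\kappa_4|$. For sums of independent random variables, expansions like
\eqref{mainJ} and \eqref{mainD} are due to Bobkov, Chistyakov and G\"otze \cite{BCG1,BCG2}.

The closest work is that of Herry, Malicet and Poly \cite{HMP}. Their superconvergence theorem says
that, for all $p$ and $q$, there is some $\delta(p,q)>0$ such that $E[\|DF\|^{-p}]$ is bounded when
$\kappa_4\leq\delta(p,q)$. Together with \eqref{NN}, this gives $J(F)-1\leq C\kappa_4$ below an
unspecified threshold depending on $q$. Their proof is an induction on $q$, and they raise the
problems of making thresholds and constants explicit and of following the dependence on $q$.
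The next theorem, which is the core of this paper, settles the order of magnitude of the thresholds:
one can take $\delta(p,q)$ proportional to $1/p$ and independent of $q$.

\begin{thm}\label{neg}
Let $q\geq2$ and $p>0$. There exists $C=C(p,q)$ such that, for every $F\in\mathcal H_q$ with unit
variance,
\[
\kappa_4\leq\frac{3}{5p}\quad\Longrightarrow\quad E[\|DF\|^{-p}]\leq C .
\]
\end{thm}

It follows, for instance, that $p_F$ has $k$ bounded continuous derivatives as soon as
$\kappa_4\leq1/(7k+14)$; see Lemma \ref{ibp}. The proof of Theorem \ref{neg} does not use
\cite{HMP}. The following proposition shows how much room is left in our statements.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] For no $q\geq2$ can the number $3/5$ in Theorem \ref{neg} be replaced by a number larger
than $12$.
\item[(b)] If $q=2$, the number $1/7$ in Theorem \ref{main} can be replaced by any $\kappa_*<3$, with
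$C$ depending on $\kappa_*$, but not by $3$.
\item[(c)] The constant $C$ in Theorem \ref{main} must grow at least exponentially with $q$.
\end{enumerate}
\end{prop}

Thus the best threshold in Theorem \ref{main} that is valid for all $q$ lies between $1/7$ and $3$.
We expect it to be $3$, but we have not been able to prove this.

Finally, let $B^H$ be a fractional Brownian motion with Hurst index $H$, and consider
\begin{equation}\label{fn}
F_n=\frac1{\sigma_n}\sum_{k=0}^{n-1}\big((B^H_{k+1}-B^H_k)^2-1\big),
\end{equation}
where $\sigma_n>0$ is such that $E[F_n^2]=1$. The order of $J(F_n)-1$ was found in \cite{NN} for
$H<5/8$, with upper bounds for $5/8\leq H<3/4$. It turns out that the change of regime takes place
at $H=2/3$.

\begin{thm}\label{fbm}
If $0<H\leq3/4$, then $J(F_n)-1\sim 6D(F_n\|N)\sim\frac12E[F_n^3]^2$ as $n\to\infty$. In particular,
\[
J(F_n)-1\asymp
\begin{cases}
n^{-1}&\text{if }0<H<\frac23,\\
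n^{-1}\log^4n&\text{if }H=\frac23,\\
n^{12H-9}&\text{if }\frac23<H<\frac34.
\end{cases}
\]
\end{thm}

Section 2 collects the results that we quote. Theorem \ref{neg} is proved in Section 3, and
Theorem \ref{main} and Corollary \ref{cor} in Section 4. Section 5 is devoted to Proposition
\ref{sharp} and Theorem \ref{fbm}.

\section{Notation and preliminaries}

\subsection{Wiener chaos and Malliavin calculus}

We follow \cite{NPbook}. Let $X$ be an isonormal Gaussian process over a real separable Hilbert space
$\HH$. We denote by $I_q$ the multiple integral, by $\otimes_s$ the contraction of order $s$, by
$\delta$ the adjoint of $D$, by $L=-\delta D$ the Ornstein-Uhlenbeck generator, and by $H_k$ the monic
Hermite polynomials. By hypercontractivity, all the $L^r$-norms, $1\leq r<\infty$, are equivalent on
a finite sum of chaoses, with constants that do not depend on $\HH$.

If $F=I_q(f)$ has unit variance, with $f$ symmetric, then $\|f\|\leq1$ and, by
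\cite[Lemma 5.2.4]{NPbook},
\begin{equation}\label{four}
\Var\Big(\frac1q\|DF\|^2\Big)\leq\frac{q-1}{3q}\,\kappa_4,\qquad
\|f\otimes_sf\|^2\leq\kappa_4\quad(1\leq s\leq q-1).
\end{equation}
Set $\Gamma_0=F$ and $\Gamma_{j+1}=\langle DF,-DL^{-1}\Gamma_j\rangle$, and let $\kappa_r$ be the
$r$th cumulant of $F$. Then \cite[Chapter 8]{NPbook}
\begin{equation}\label{gamma}
E[\Gamma_j]=\frac{\kappa_{j+1}}{j!},\qquad
E[\Gamma_je^{itF}]=E[\Gamma_j]E[e^{itF}]+itE[\Gamma_{j+1}e^{itF}].
\end{equation}

\subsection{Complex Gaussian vectors and Berndtsson's theorem}

The letter $Z$ denotes a standard complex Gaussian vector, with density $\pi^{-n}e^{-|z|^2}$ on
$\CC^n$, and $\NN$ a standard real Gaussian vector; dimensions will be clear from the context. We write
$\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. A function $u$ on
$\CC^n$ is {\it circular} if $u(e^{i\theta}z)=u(z)$ for all real $\theta$. A continuous function is
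{\it plurisubharmonic} (psh) if it is subharmonic on every complex line. We need the following case
of Berndtsson's complex version of Pr\'ekopa's theorem.

\begin{thm}[Berndtsson \cite{Ber}]\label{ber}
Let $W\geq0$ be a continuous psh function on $\CC^k\times\CC^n$ such that $W(\tau,\cdot)$ is circular
for every $\tau\in\CC^k$. Then $\tau\mapsto-\log E[e^{-W(\tau,Z)}]$ is psh on $\CC^k$.
\end{thm}

The complex Ornstein-Uhlenbeck semigroup is $T_su(z)=E[u(e^{-s/2}z+\sqrt{1-e^{-s}}\,Z)]$. On circular
functions, its generator is
\[
\mathcal L=\sum_j\partial_j\bar\partial_j-\mathcal E,\qquad\text{where }\mathcal E=\sum_jz_j\partial_j .
\]
The complex Hermite polynomials $J_{\alpha,\beta}$, with leading terms $z^\alpha\bar z^\beta$, are
orthogonal and satisfy
\begin{equation}\label{herm}
\begin{gathered}
E[|J_{\alpha,\beta}(Z)|^2]=\alpha!\,\beta!,\qquad
T_sJ_{\alpha,\beta}=e^{-s(|\alpha|+|\beta|)/2}J_{\alpha,\beta},\\
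\partial_j\bar\partial_kJ_{\alpha,\beta}=\alpha_j\beta_kJ_{\alpha-e_j,\beta-e_k}.
\end{gathered}
\end{equation}
Only the indices with $|\alpha|=|\beta|$ occur in the expansion of a circular polynomial.

\subsection{The Yomdin-Gromov lemma}

\begin{thm}[Yomdin, Gromov \cite{Gro}; see \cite{BN}]\label{yg}
Let $S\subset[-1,1]^\ell$ be a semialgebraic set of dimension $m$, defined by polynomial equations and
inequalities whose degrees add up to at most $\beta$, and let $r\geq1$. Then $S$ is covered by the
images of at most $C$ maps $(0,1)^m\to S$ of class $\mathcal C^r$, all of whose partial derivatives of
order at most $r$ are bounded by $C$. Here $C$ depends only on $\ell,m,\beta,r$.
\end{thm}

What matters for us is that $C$ does not depend on the coefficients of the polynomials.

\section{Proof of Theorem \ref{neg}}

\subsection{Plan of the proof}

We regard $DF/\sqrt q$ as a polynomial map of a real Gaussian vector, keep its part of highest degree,
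and evaluate this part at a {\it complex} Gaussian vector. In the complex setting we prove a lower
deviation inequality in terms of the variance, in which the degree does not appear, and Theorem
\ref{ber} turns it into a small ball estimate. We then come back to the real setting with an
arbitrarily small loss in the exponent.

Several ideas are borrowed. For norms of real Gaussian vectors, small ball estimates were deduced
from the (B) inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} by Lata{\l}a and
Oleszkiewicz \cite{LO}, and Paouris and Valettas \cite{PV} combined this with a lower deviation
inequality involving the variance. A complex form of the (B) inequality already appears in \cite{CFM},
and the Ornstein-Uhlenbeck semigroup was applied to circular psh functions by Barthe and
Cordero-Erausquin \cite{BC}. The random restriction in Section 3.4 is the one used for dimension
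reduction by Ghazi, Kamath and Raghavendra \cite{GKR}.

\subsection{Negative moments in the complex setting}

The first lemma is a form of the Duistermaat-Heckman formula \cite{DH}. We give a direct proof.

\begin{lem}\label{dh}
Let $u$ be a real-valued, circular, psh polynomial in $(z,\bar z)$, and let
$\Theta=(\partial_j\bar\partial_ku)_{j,k}$. Then, for all $\lambda\geq0$,
\[
E\big[\det(I+\lambda\Theta(Z))\,e^{-\lambda\mathcal Eu(Z)}\big]=1 .
\]
\end{lem}

\begin{proof}
On each complex line through the origin, $u$ is radial and subharmonic, hence nondecreasing in the
radius. So $\mathcal Eu$ is real and nonnegative, and $w=|z|^2+\lambda\mathcal Eu\geq|z|^2$. Put
$g=I+\lambda\Theta$. Then
\[
g_{jk}=\bar\partial_k(\bar z_j+\lambda\partial_ju),\qquad \bar\partial_kw=\sum_lz_lg_{lk}.
\]
Let $g^{jk}$ be the cofactor of $g_{jk}$. We have $\sum_kg_{lk}g^{jk}=\delta_{jl}\det g$ and, since $g$
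is a Jacobian matrix in the variables $\bar z_k$, Piola's identity gives
$\sum_k\bar\partial_kg^{jk}=0$. Therefore
\[
\sum_{j,k}\bar\partial_k\big(e^{-w}g^{jk}\partial_ju\big)
=e^{-w}\Big(\sum_{j,k}g^{jk}\Theta_{jk}-\mathcal Eu\,\det g\Big)
=\frac{\partial}{\partial\lambda}\big(e^{-w}\det g\big).
\]
All these functions have Gaussian decay, locally uniformly in $\lambda\geq0$. Hence
$\int_{\CC^n}e^{-w}\det g$ does not depend on $\lambda$, and its value at $\lambda=0$ is $\pi^n$.
\end{proof}

\begin{prop}\label{complex}
Let $a:\CC^n\to\CC^k$ be a holomorphic polynomial map, homogeneous of degree $d\geq1$, and let
$M=|a|^2$. Assume that $E[M(Z)]=1$ and $\Var M(Z)\leq v$. Then
\[
E[M(Z)^{-p}]\leq C(d,p,v)\qquad\text{for all }0<p<p_0:=\frac{2}{9v\log3}.
\]
\end{prop}

\begin{proof}
{\it Step 1: a lower deviation inequality.} Write
$M=1+\sum_{|\alpha|=|\beta|\geq1}b_{\alpha\beta}J_{\alpha,\beta}$, and set
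\[
u=\int_0^\infty(T_sM-1)\,ds=\sum_{|\alpha|=|\beta|\geq1}\frac{b_{\alpha\beta}}{|\alpha|}J_{\alpha,\beta},
\qquad \Theta=(\partial_j\bar\partial_lu)_{j,l},\qquad Q=\Tr\Theta^2 .
\]
Then $u$ is a real circular polynomial, and $\Tr\Theta-\mathcal Eu=\mathcal Lu=1-M$. For $y\in\CC^n$,
with $\partial_y=\sum_jy_j\partial_j$,
\begin{equation}\label{levi}
\sum_{j,l}\Theta_{jl}(z)y_j\bar y_l
=\int_0^\infty e^{-s}E\big[|(\partial_ya)(e^{-s/2}z+\sqrt{1-e^{-s}}\,Z)|^2\big]ds .
\end{equation}
In particular $\Theta\geq0$, that is, $u$ is psh. From now on, $M$ and $Q$ are evaluated at $Z$ inside
expectations and probabilities. By \eqref{herm},
\begin{equation}\label{EQ}
E[Q]=\sum_{\alpha,\beta}\frac{|b_{\alpha\beta}|^2}{|\alpha|^2}\sum_{j,l}\alpha_j\beta_l\,\alpha!\,\beta!
=\Var M\leq v .
\end{equation}
Since $\log(1+x)\geq x-x^2/2$ for $x\geq0$, Lemma \ref{dh} yields
\begin{equation}\label{dev}
E\big[\exp\big(-\lambda M-\tfrac12\lambda^2Q\big)\big]\leq e^{-\lambda},\qquad\lambda\geq0 .
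\end{equation}

{\it Step 2: convexity.} Fix $\lambda=2/(3v)$ and consider the smooth function
\[
\Phi(s,t)=-\log E\big[\exp\big(-e^s\lambda M-\tfrac12e^t\lambda^2Q\big)\big],\qquad(s,t)\in\R^2 .
\]
We claim that $\Phi$ is convex. Since $\Theta\geq0$, the number $\sqrt{Q(z)}$ is the supremum of
$\Tr(B\Theta(z))$ over the Hermitian matrices $B\geq0$ with $\Tr B^2\leq1$. By \eqref{levi}, for each
such $B$ the function $(\tau,z)\mapsto|e^{\tau/4}|^2\Tr(B\Theta(z))$ is an integral of squared moduli
of holomorphic functions, so it is psh. The supremum $|e^{\tau/4}|^2\sqrt{Q(z)}$ is continuous, hence
psh, and so is its square $e^{\operatorname{Re}\tau}Q(z)$. The function
$e^{\operatorname{Re}\sigma}M(z)=|e^{\sigma/2}a(z)|^2$ is psh as well. Both are circular in $z$. By
Theorem \ref{ber}, $\Phi(\operatorname{Re}\sigma,\operatorname{Re}\tau)$ is psh in
$(\sigma,\tau)\in\CC^2$, which proves the claim.

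\medskip
{\it Step 3: the tangent plane at the origin.} By \eqref{dev}, \eqref{EQ} and Jensen's inequality,
\[
\Phi(0,0)\geq\lambda,\qquad\Phi(s,t)\leq\lambda e^s+\tfrac13\lambda e^t .
\]
Convexity then gives
\[
\partial_s\Phi(0,0)\geq\frac{\Phi(0,0)-\Phi(-\log3,0)}{\log3}\geq\frac{\lambda}{3\log3}=p_0,
\qquad
\partial_t\Phi(0,0)\leq\Phi(0,1)-\Phi(0,0)\leq\lambda .
\]
Choose $\eta>0$ such that $p_1:=p_0-\lambda\eta>p$. As $\Phi$ lies above its tangent plane,
$\Phi(s,-\eta s)\geq\lambda+p_1s$ for $s\geq0$. By Markov's inequality,
\[
P(M\leq e^{-s},\ Q\leq ve^{\eta s})\leq e^{4\lambda/3}e^{-\Phi(s,-\eta s)}\leq e^{\lambda/3}e^{-p_1s}.
\]
On the other hand, $Q$ is a nonnegative polynomial of degree at most $4d$ with mean at most $v$.
Hypercontractivity, used for a moment of order at least $p_1/\eta$, gives
$P(Q>ve^{\eta s})\leq C(d,p,v)e^{-p_1s}$. Thus $P(M\leq e^{-s})\leq C(d,p,v)e^{-p_1s}$ for all
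$s\geq0$, and the result follows because $p_1>p$.
\end{proof}

\subsection{Real and complex sublevel sets}

For a fixed polynomial, it is a classical consequence of resolution of singularities that the real
integrability exponent is controlled by the complex one. We need a version that is uniform in the
coefficients. Here the dimension $m$ is fixed, and constants may depend on it.

\begin{lem}\label{rc}
Let $h:\R^m\to\R^k$ be a polynomial map of degree at most $d$, extended holomorphically to $\CC^m$, and
let $B=1+(\int_{|x|\leq1}|h(x)|^2dx)^{1/2}$. For all $\eta>0$ and $0<\e\leq1$,
\[
\big(\vol\{x\in\R^m:|x|\leq1,\ |h(x)|\leq\e\}\big)^2
\leq C(m,d,\eta)\,(B/\e)^{\eta}\,E\big[e^{-|h(Z)|^2/\e^2}\big].
\]
\end{lem}

\begin{proof}
In this proof, $c,C>0$ depend only on $m,d,\eta$. The coefficients of $h$ are vectors of norm at most
$CB$, which span a real space of dimension at most $\binom{m+d}{d}$. So we may assume
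$k\leq\binom{m+d}d$. Let $V$ be the set on the left-hand side; we may assume $\vol V>0$. Fix an integer
$r\geq\max\{2,2m/\eta\}$.

Apply Theorem \ref{yg} to $\{(x,h(x)/\e):x\in V\}$. We find that $V$ is covered by the images of at
most $C$ maps $\phi:(0,1)^m\to V$ such that the derivatives of order at most $r$ of $\phi$ are bounded
by $C$, and those of $h\circ\phi$ by $C\e$. By the area formula, one of these maps satisfies
$|\det\phi'(y_0)|\geq c\vol V$ at some point $y_0$.

Let $\psi$ be the Taylor polynomial of order $r-1$ of $y\mapsto\phi(y_0+y)$ at $0$, viewed as a map
$\CC^m\to\CC^m$. The polynomial $h\circ\psi$ has degree at most $dr$, and all its coefficients are
bounded by $CB$. Those of degree less than $r$ are Taylor coefficients of $h\circ\phi$ at $y_0$, so they
are bounded by $C\e$. Let $\Delta$ be the ball of $\CC^m$ with center $0$ and radius
$\rho=(\e/B)^{1/r}\leq1$. On $\Delta$ we have
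\[
|\psi|\leq C,\qquad|h\circ\psi|\leq C\e+CB\rho^r\leq C\e .
\]
Consequently $E[e^{-|h(Z)|^2/\e^2}]\geq c\vol_{2m}\psi(\Delta)$.

By B\'ezout's theorem, a regular value of $\psi$ has at most $r^m$ preimages. The real Jacobian of
$\psi$ is $|\det\psi'|^2$, which is subharmonic. Hence
\[
r^m\vol_{2m}\psi(\Delta)\geq\int_\Delta|\det\psi'|^2\geq c\rho^{2m}|\det\phi'(y_0)|^2
\geq c(\e/B)^\eta(\vol V)^2 .\qedhere
\]
\end{proof}

\subsection{Back to real Gaussian vectors}

We now remove the dependence on the dimension.

\begin{prop}\label{transfer}
Let $A:\R^n\to\R^k$ be a polynomial map such that the components of $A(\NN)$ belong to the chaos of
order $d\geq1$ and $E[|A(\NN)|^2]=1$. Let $a$ be the homogeneous part of degree $d$ of $A$. For all
$0<p'<p$ and $0<\e\leq1$,
\[
P(|A(\NN)|\leq\e)\leq C(d,p,p')\,\e^{p'}\,E\big[|a(Z)|^{-2p}\big]^{1/2}.
\]
\end{prop}

\begin{proof}
Let $m$ be the smallest integer larger than $pd$. Let $Y=(Y',Y'')$ be an $n\times2m$ matrix with
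independent $N(0,1)$ entries, split into two $n\times m$ blocks and independent of $Z$. Hermite
polynomials have the parity of their degree, so $A=\sum_{j\geq0}A^{(d-2j)}$ with $A^{(l)}$ homogeneous
of degree $l$ and $A^{(d)}=a$. Define the random polynomial
\[
h(x)=\sum_{j\geq0}(x_1^2+\dots+x_{2m}^2)^jA^{(d-2j)}(Yx),\qquad x\in\CC^{2m}.
\]
It has real coefficients and is homogeneous of degree $d$. We look at it on two subspaces.

\medskip
{\it Step 1: real points.} For $x\in\R^{2m}\setminus\{0\}$, the vector $h(x)=|x|^dA(Yx/|x|)$ has the
law of $|x|^dA(\NN)$. Therefore the number $B$ of Lemma \ref{rc} satisfies $E[B^2]\leq C$, and
\[
P(|A(\NN)|\leq\e)\leq C\,E\big[\vol\{x\in\R^{2m}:|x|\leq1,\ |h(x)|\leq\e\}\big].
\]
Take $\eta=\min\{2,2(p-p')\}$. By Lemma \ref{rc} and the Cauchy-Schwarz inequality,
\begin{equation}\label{t1}
P(|A(\NN)|\leq\e)\leq C\e^{-\eta/2}\,E\big[e^{-|h(Z)|^2/\e^2}\big]^{1/2},
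\end{equation}
where the expectation is over both $Y$ and $Z\in\CC^{2m}$.

\medskip
{\it Step 2: isotropic points.} Let $\Pi$ be the orthogonal projection of $\CC^{2m}$ onto
$\{(y,iy):y\in\CC^m\}$. For fixed $Y$, the function
\[
\tau\mapsto-\log E_Z\big[\exp\big(-\e^{-2}|h(\Pi Z+\tau(Z-\Pi Z))|^2\big)\big]
\]
is subharmonic on $\CC$ by Theorem \ref{ber}, which applies because $h$ is homogeneous. It is radial,
because $Z-\Pi Z$ is independent of $\Pi Z$ and has a circular law. So its value at $1$ is at least its
value at $0$:
\begin{equation}\label{t2}
E_Z\big[e^{-|h(Z)|^2/\e^2}\big]\leq E_Z\big[e^{-|h(\Pi Z)|^2/\e^2}\big].
\end{equation}
(This is a Gaussian form of the monotonicity of complex singularity exponents under restriction
\cite{DK}.) Write $\Pi Z=(\zeta,i\zeta)/\sqrt2$, where $\zeta$ is standard complex Gaussian in $\CC^m$.
The squares of the coordinates of $\Pi Z$ add up to zero, so that
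\[
h(\Pi Z)=a\Big(\frac{Y'+iY''}{\sqrt2}\,\zeta\Big).
\]
Given $\zeta$, the argument of $a$ is $|\zeta|$ times a standard complex Gaussian vector of $\CC^n$. As
$e^{-x}\leq Cx^{-p}$ for $x>0$, we get
\begin{equation}\label{t3}
E\big[e^{-|h(\Pi Z)|^2/\e^2}\big]\leq C\e^{2p}\,E[|\zeta|^{-2pd}]\,E[|a(Z)|^{-2p}],
\end{equation}
and $E[|\zeta|^{-2pd}]<\infty$ since $m>pd$. The proposition follows from \eqref{t1}--\eqref{t3}.
\end{proof}

\subsection{End of the proof}

Set $v=1/(5p)$. By \eqref{four} and the hypothesis, $\Var(\|DF\|^2/q)<v$. Let $(e_i)$ be an orthonormal
basis of $\HH$. The normalized conditional expectations of $F$ given $X(e_1),\dots,X(e_n)$ belong to
$\mathcal H_q$, and their derivatives converge to $DF$ in $L^4(\Omega;\HH)$. By Fatou's lemma, it is
thus enough to prove that $E[|A(\NN)|^{-p}]\leq C(p,q)$ for every $A$ as in Proposition \ref{transfer}
with $d=q-1$ and $\Var|A(\NN)|^2\leq v$.

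Let $g$ be a real polynomial of degree at most $j$, with homogeneous part
$g^\circ=\sum_{|\alpha|=j}c_\alpha x^\alpha$ of degree $j$. The projection of $g(\NN)$ on the $j$th
chaos is $\sum_\alpha c_\alpha\prod_iH_{\alpha_i}(\NN_i)$. Hence
\[
E[|g^\circ(Z)|^2]=\sum_\alpha c_\alpha^2\,\alpha!\leq E[g(\NN)^2],
\]
with equality if $g(\NN)$ belongs to the $j$th chaos. Apply this to the components $A_i$ with $j=d$,
and to the products $A_iA_l$ with $j=2d$. After summation,
\[
E[|a(Z)|^2]=1,\qquad E[|a(Z)|^4]\leq E[|A(\NN)|^4]\leq1+v .
\]
So Proposition \ref{complex} applies, with $p_0=10p/(9\log3)$. Since $9\log3<10$, we can fix
$p<p_1<p_2<p_0$. Then $E[|a(Z)|^{-2p_2}]\leq C(p,q)$, and Proposition \ref{transfer} gives
$P(|A(\NN)|\leq\e)\leq C(p,q)\e^{p_1}$ for $0<\e\leq1$. This proves Theorem \ref{neg}. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Throughout this section, $F=I_q(f)$ has unit variance, $\kappa=\kappa_4$, and
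$\varphi(t)=E[e^{itF}]$. Constants, including those implied by $O(\cdot)$, depend only on $q$ and on
the integers $k,r$ appearing in the statements.

\subsection{Integration by parts}

\begin{lem}\label{ibp}
Let $k\geq1$. If $\kappa\leq1/(7k)$, then $|\varphi(t)|\leq C|t|^{-k}$ for all $t\neq0$. If
$\kappa\leq1/28$, then $E[s_F(F)^4]\leq C$.
\end{lem}

\begin{proof}
This is Malliavin's classical argument. Put $\Lambda=\|DF\|^2$, which is a.s.\ positive by Theorem
\ref{neg}. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions
$\chi_l=(x\frac d{dx})^l\chi$ are bounded. Define $W_0=\chi(\Lambda/\e)$ and
\[
W_{j+1}=\delta\big(W_j\Lambda^{-1}DF\big)=qFW_j\Lambda^{-1}-\langle DF,D(W_j\Lambda^{-1})\rangle .
\]
Then $E[g^{(k)}(F)W_0]=E[g(F)W_k]$ whenever $g$ and its derivatives are bounded. By induction,
$W_k=\Lambda^{-2k}\sum_{l\leq k}G_{k,l}\,\chi_l(\Lambda/\e)$, where the $G_{k,l}$ do not depend on
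$\e$, lie in a sum of chaoses of order at most $C$, and have $L^2$-norm at most $C$. Letting
$\e\to0$,
\[
|E[g^{(k)}(F)]|\leq C\sum_{l\leq k}E\big[|g(F)|\,|G_{k,l}|\,\|DF\|^{-4k}\big].
\]
For the first assertion, take $g(x)=e^{itx}$ and use H\"older's inequality, hypercontractivity and
Theorem \ref{neg} with $p=21k/5>4k$. For the second, take $k=1$ and $p=84/5>16$. This gives
$|E[g'(F)]|\leq C\|g(F)\|_{L^{4/3}}$, and we conclude by duality from \eqref{score}.
\end{proof}

\subsection{Bounds for the cumulants}

Estimates of the following kind go back to \cite{BBNP}, and the use of matchings to Schulte and
Th\"ale \cite{ST}.

\begin{lem}\label{cum}
Assume $\kappa\leq1$. Then $|\kappa_3|\leq C\sqrt\kappa$ and
\[
|\kappa_r|+\|\Gamma_{r-1}\|_{L^2}\leq C\kappa^{r/(6q)}\quad(r\geq3),\qquad
|\kappa_r|\leq C\kappa^{5/4}\quad(r\geq5).
\]
\end{lem}

\begin{proof}
Let $G$ be a connected multigraph without loops, with $r\geq3$ vertices of degree at most $q$. Place
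a copy of $f$ at each vertex, contract one pair of arguments along each edge, and call $f_G$ the
resulting tensor. By the product formula and induction, $\Gamma_{r-1}$ is a linear combination, with
coefficients depending only on $q$ and $r$, of multiple integrals of the symmetrized $f_G$. By
\eqref{gamma}, $\kappa_r$ is a linear combination of the numbers $f_G$ with $G$ $q$-regular.

Two adjacent vertices of $G$ are joined by $s$ edges with $1\leq s\leq q-1$. Contracting these edges
gives $f\otimes_sf$, of norm at most $\sqrt\kappa$ by \eqref{four}. Moreover, the norm of a contraction
of two tensors is at most the product of their norms. So, if $G$ has $\nu$ vertex-disjoint edges,
\begin{equation}\label{match}
\|f_G\|\leq\kappa^{\nu/2}.
\end{equation}
This gives the bound for $\kappa_3$. The $2\nu$ endpoints of a maximal family of disjoint edges meet
all the edges, so $2q\nu\geq r-1$ and $\nu\geq r/(3q)$. This gives the bound for $r\geq3$.

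Now let $G$ be $q$-regular with $r\geq5$. By \eqref{match}, we may assume that $G$ does not have three
disjoint edges. Its adjacency matrix is $q$ times a doubly stochastic matrix, so by Birkhoff's theorem
some permutation maps each vertex to a neighbor. The cycles of this permutation have lengths
$\ell_i\geq2$ with $\sum\lfloor\ell_i/2\rfloor\leq2$, so its type is $(5)$, $(3,2)$ or $(3,3)$. The last
type is excluded, since an edge joining the two triangles would extend to three disjoint edges. In
the other two cases $r=5$, and there are two disjoint edges which both have an endpoint adjacent to
the fifth vertex. Then, up to the order of the arguments,
$f_G=\langle(T\otimes\mathrm{Id})g_1,g_2\rangle$. Here $g_1,g_2$ are the contractions associated with
the two pairs of vertices, and $T:\HH^{\otimes j}\to\HH^{\otimes(q-j)}$ is the operator with kernel $f$,
for some $1\leq j\leq q-1$. As
$\|T\|_{\rm op}^2\leq\|T^*T\|_{\rm HS}=\|f\otimes_{q-j}f\|\leq\sqrt\kappa$, we get
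$|f_G|\leq\kappa^{5/4}$.
\end{proof}

\subsection{A local Edgeworth expansion}

The next lemma is a local counterpart of the expansion of \cite{MPS}. We prove it by means of
characteristic functions, in the spirit of Tudor and Yoshida \cite{TY}.

\begin{lem}\label{edge}
Let $K=240q+1$ and assume $\kappa\leq1/(7K+7)$. Then $p_F$ is of class $\mathcal C^1$, and there is a
polynomial $U=\sum_{k=3}^{K^2}c_kH_k$ with
\begin{equation}\label{ck}
c_3=\frac{\kappa_3}6,\qquad c_4=\frac{\kappa_4}{24},\qquad|c_k|\leq C(\kappa^{5/4}+\m^2)\quad(k\geq5),
\end{equation}
such that the function $p_F-(1+U)p_N$ and its derivative are bounded by $C\kappa^{20}$ on $\R$.
\end{lem}

\begin{proof}
Set $\theta=\kappa^{-1/(12q)}\geq1$ and $S(t)=\sum_{r=3}^K\kappa_r(it)^r/r!$. Iterating \eqref{gamma},
\[
\varphi'(t)=(-t+S'(t))\varphi(t)+i(it)^KE[\Gamma_Ke^{itF}].
\]
Let $|t|\leq\theta$. By Lemma \ref{cum}, $|\kappa_r|\leq C\theta^{-2r}$ and
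$E[|\Gamma_K|]\leq C\theta^{-2K-2}$. So $|S(t)|\leq C\theta^{-3}$, and the last term of the
differential equation is $O(\theta^{-K-2})$. Solving the equation,
\[
\varphi(t)-e^{-t^2/2+S(t)}=\int_0^te^{(s^2-t^2)/2+S(t)-S(s)}\,O(\theta^{-K-2})\,ds=O(\theta^{-K-1}).
\]
Define the $c_k$ by $\sum_{j=0}^KS(t)^j/j!=1+\sum_kc_k(it)^k$. The terms with $j\geq2$ have degree at
least $6$ and coefficients $O(\m^2)$, so \eqref{ck} follows from Lemma \ref{cum}. The Fourier transform
of $(1+U)p_N$ is $\psi(t)=e^{-t^2/2}\sum_{j=0}^KS(t)^j/j!$. Thus
$|\varphi(t)-\psi(t)|\leq C\theta^{-K-1}$ for $|t|\leq\theta$.

For $|t|>\theta$, both $\psi(t)$ and, by Lemma \ref{ibp}, $\varphi(t)$ are $O(|t|^{-K-1})$. Therefore
\[
\int_\R(1+|t|)\,|\varphi(t)-\psi(t)|\,dt\leq C\theta^{1-K}=C\kappa^{20},
\]
and Fourier inversion ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\kappa\leq1/7$, Theorem \ref{neg} applies with $p=21/5>4$. By \eqref{NN} and \eqref{chain},
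$J(F)$ and $D(F\|N)$ are then bounded by a constant depending only on $q$. As
$\sqrt\kappa\,\m^2\geq\kappa^{5/2}$, this proves the theorem when $\kappa$ is bounded away from zero. We
may therefore assume that $\kappa$ is as small as we wish in terms of $q$.

Let $U$ be as in Lemma \ref{edge}, and set
\[
\rho=p_F/p_N,\qquad R=\sqrt{20\log(1/\kappa)},\qquad w(x)=(1+|x|)^{K^2}.
\]
Note that $|U|+|U'|\leq C\m w$ and $\kappa\leq\m\leq C\sqrt\kappa$. We have $s_F(x)+x=\rho'(x)/\rho(x)$
where $\rho>0$, and $D(F\|N)=\int(\rho\log\rho-\rho+1)p_N$, with a nonnegative integrand.

\medskip
{\it Step 1: the tails.} Since $e^{-R^2/2}=\kappa^{10}$, we have $\int_{|x|>R}w^2p_N=O(\kappa^9)$. As
$(1+U)p_N$ has integral $1$, Lemma \ref{edge} gives
\[
P(|F|>R)=1-\int_{-R}^Rp_F=\int_{|x|>R}(1+U)p_N+O(R\kappa^{20})=O(\kappa^9).
\]
By Lemma \ref{ibp} and the Cauchy-Schwarz inequality,
\[
E\big[(s_F(F)+F)^2\mathbf 1_{\{|F|>R\}}\big]=O(\kappa^{9/2}).
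\]
Lemma \ref{edge} also shows that $p_F\leq C$, so $\log\rho(x)\leq C+x^2/2$ and
\[
\int_{|x|>R}(\rho\log\rho-\rho+1)p_N\leq E\big[(C+F^2/2)\mathbf 1_{\{|F|>R\}}\big]+P(|N|>R)
=O(\kappa^{9/2}).
\]
Both contributions are $O(\m^3)$.

\medskip
{\it Step 2: the central part.} On $[-R,R]$ we have $p_N\geq\kappa^{10}/\sqrt{2\pi}$. By Lemma
\ref{edge},
\[
\rho=1+U+O(\kappa^9),\qquad\rho'=U'+O(\kappa^9)
\]
on this interval. Since $w(R)$ grows only as a power of $\log(1/\kappa)$, we also have
$|\rho-1|\leq1/2$ there when $\kappa$ is small. It follows that, on $[-R,R]$,
\[
\frac{(\rho')^2}{\rho}=(U')^2+O(\m^3w^3),\qquad\rho\log\rho-\rho+1=\tfrac12U^2+O(\m^3w^3).
\]
Integrating against $p_N$ and using Step 1, we obtain
\begin{align*}
J(F)-1&=E[U'(N)^2]+O(\m^3)=\sum_kk\,k!\,c_k^2+O(\m^3),\\
D(F\|N)&=\tfrac12E[U(N)^2]+O(\m^3)=\tfrac12\sum_kk!\,c_k^2+O(\m^3).
\end{align*}
By \eqref{ck}, the terms $k=3$ and $k=4$ are the main terms in \eqref{mainJ} and \eqref{mainD}. The
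remainder is $O(\kappa^{5/2}+\m^4+\m^3)=O(\sqrt\kappa\,\m^2)$. \qed

\subsection{Proof of Corollary \ref{cor}}

If $\kappa\leq1/7$, then $1-1/J(F)\leq J(F)-1\leq C\m^2$ by Theorem \ref{main}. Otherwise
$1-1/J(F)\leq1\leq49\,\m^2$.

By hypercontractivity $\m\leq C$, so for the lower bound we may assume $J(F)<\infty$. Then
\eqref{score} extends to polynomials by truncation, and gives
\[
\kappa_3=E[(s_F(F)+F)F^2],\qquad\kappa_4=E[(s_F(F)+F)F^3].
\]
By the Cauchy-Schwarz inequality and hypercontractivity, $J(F)-1\geq c\,\m^2$. Hence
$1-1/J(F)\geq c\,\m^2/(1+c\,\m^2)$, which completes the proof of \eqref{all}. Under the hypothesis of
\eqref{NN} we have $1\leq J(F)\leq C(q,\e,\eta)$, and it suffices to multiply \eqref{all} by $J(F)$.
\qed

\section{Proofs of Proposition \ref{sharp} and Theorem \ref{fbm}}

Below, $N_1,N_2,\dots$ are independent standard Gaussian variables of the first chaos.

\subsection{Proof of Proposition \ref{sharp}}

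{\it (a)} Fix $k\geq1$ and $\eta>0$. Choose $G_1,\dots,G_k\in\mathcal H_{q-1}$ with unit variance and
$E[G_i^4]\leq3+\eta$, which are polynomials in disjoint finite sets of variables $N_j$, $j>k$.
Normalized sums of many terms $H_{q-1}(N_j)$ will do. Then $F=k^{-1/2}\sum_{i\leq k}N_iG_i$ belongs to
$\mathcal H_q$, has unit variance, and satisfies
\[
\kappa_4\leq\frac{6+3\eta}k,\qquad\|DF\|^2=\frac1k\sum_{i\leq k}\big(G_i^2+N_i^2\|DG_i\|^2\big).
\]
Each polynomial $G_i$ changes sign, so it vanishes on every segment of an open family of parallel
segments. Hence $P(|G_i|\leq\e,\ \|DG_i\|\leq C)\geq c\e$ for small $\e$, with $c,C>0$ depending on
$G_i$. By independence, $P(\|DF\|\leq\e)\geq c'\e^{2k}$ for small $\e$. So $E[\|DF\|^{-p}]=\infty$ for
$p=2k$, while $p\kappa_4\leq12+6\eta$.

\medskip
{\it (b)} Write $F=\sum_i\lambda_i(N_i^2-1)$ and $w_i=2\lambda_i^2$. Then $\sum w_i=1$,
$\kappa_4=12\sum w_i^2$ and $\|DF\|^2=2\sum w_iN_i^2$. If $\kappa_4\leq\kappa_*$, Jensen's inequality
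gives, for $t\geq0$,
\[
-2\log E\big[e^{-t\|DF\|^2/4}\big]=\int_0^t\sum_i\frac{w_i}{1+sw_i}\,ds
\geq\int_0^t\frac{ds}{1+s\kappa_*/12}=\frac{12}{\kappa_*}\log\Big(1+\frac{t\kappa_*}{12}\Big).
\]
Integrating the Laplace transform against $t^{p/2-1}dt$, we get $E[\|DF\|^{-p}]\leq C(p,\kappa_*)$ for
$p<12/\kappa_*$. If $\kappa_*<3$, this allows some $p>4$, which is the only use of the number $1/7$ in
Section 4.4. On the other hand, $F=8^{-1/2}\sum_{i\leq4}(N_i^2-1)$ has $\kappa_4=3$. Up to an affine
change of variable, its density is $xe^{-x}\mathbf 1_{\{x>0\}}$, so $J(F)=\infty$.

\medskip
{\it (c)} Let $Y=N_1\cdots N_q$ and $b=E[N^8\log|N|]/E[N^8]$. Since $E[N^8]=105$, Cram\'er's theorem
gives
\[
P(|Y|>e^{bq})=(105\,e^{-8b})^q\,e^{o(q)},\qquad q\to\infty .
\]
In particular $e^{8b}\geq105$. For large $q$, set $\e=qe^{-bq}$ and $F=\e Y+\sqrt{1-\e^2}\,G$, where $G$
is a normalized sum of independent copies of $Y$, all independent of $Y$. Then $\kappa_3=0$ and, if the
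number of copies is large enough, $\kappa_4\leq2\cdot3^q\e^4$. Thus
$\m^2\leq(9e^{-8b})^qe^{o(q)}$, which tends to $0$. By symmetry,
$P(|F|>q)\geq\frac12P(|Y|>e^{bq})$. The inequality $D(F\|N)\geq E[g(F)]-\log E[e^{g(N)}]$, applied to
the indicator $g$ of $\{|x|>q\}$, gives
\[
D(F\|N)\geq P(|F|>q)-2P(|N|>q)\geq(105/9)^q\,e^{o(q)}\,\m^2 .
\]
By \eqref{chain}, the same lower bound holds for $J(F)-1$. \qed

\subsection{Proof of Theorem \ref{fbm}}

The variable \eqref{fn} can be written $F_n=\sum_i\lambda_i(N_i^2-1)$ with $\lambda_i\geq0$. Hence
\[
\kappa_4(F_n)=48\sum_i\lambda_i^4\leq48\Big(\sum_i\lambda_i^3\Big)^{4/3}=3\,\kappa_3(F_n)^{4/3};
\]
see Neufcourt and Viens \cite{NV} for the predominance of the third cumulant in this setting. For
$H\leq3/4$, $F_n$ converges in law to $N$ \cite[Section 7.4]{NPbook}. So both cumulants tend to zero,
$\kappa_4(F_n)=o(\kappa_3(F_n))$, and Theorem \ref{main} gives the two equivalences. Finally, by
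\cite{BBNP,NPopt}, $\kappa_3(F_n)$ is of exact order $n^{-1/2}$ if $H<2/3$, $n^{-1/2}\log^2n$ if
$H=2/3$, and $n^{6H-9/2}$ if $2/3<H<3/4$. \qed

\begin{thebibliography}{99}
\small

\bibitem{BC} F. Barthe and D. Cordero-Erausquin (2022). A Gaussian correlation inequality for
plurisubharmonic functions. arXiv:2207.03847.

\bibitem{Ber} B. Berndtsson (1998). Prekopa's theorem and Kiselman's minimum principle for
plurisubharmonic functions. {\it Math. Ann.} {\bf 312}, 785--792.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati (2012). Optimal Berry-Esseen rates on
the Wiener space: the barrier of third and fourth cumulants. {\it ALEA} {\bf 9}, 473--500.

\bibitem{BN} G. Binyamini and D. Novikov (2020). The Yomdin-Gromov algebraic lemma revisited.
arXiv:2009.02082.

\bibitem{BCG1} S. G. Bobkov, G. P. Chistyakov and F. G\"otze (2013). Rate of convergence and
Edgeworth-type expansion in the entropic central limit theorem. {\it Ann. Probab.} {\bf 41},
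2479--2512.

\bibitem{BCG2} S. G. Bobkov, G. P. Chistyakov and F. G\"otze (2014). Fisher information and the central
limit theorem. {\it Probab. Theory Related Fields} {\bf 159}, 1--59.

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu (2026). Optimal Sobolev rate for Gaussian density
approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey (2004). The (B) conjecture for the
Gaussian measure of dilates of symmetric convex sets and related problems. {\it J. Funct. Anal.}
{\bf 214}, 410--427.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar (2001). Semi-continuity of complex singularity exponents
and K\"ahler-Einstein metrics on Fano orbifolds. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 34}, 525--556.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman (1982). On the variation in the cohomology of the
symplectic form of the reduced phase space. {\it Invent. Math.} {\bf 69}, 259--268.

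\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati (2025). Optimal local central limit theorems on
Wiener chaos. arXiv:2511.21496.

\bibitem{GKR} B. Ghazi, P. Kamath and P. Raghavendra (2018). Dimension reduction for polynomials over
Gaussian space and applications. {\it Proc. 33rd Computational Complexity Conference}.

\bibitem{Gro} M. Gromov (1987). Entropy, homology and semialgebraic geometry. {\it Ast\'erisque}
{\bf 145--146}, 225--240.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly (2024). Superconvergence phenomenon in Wiener chaoses.
{\it Ann. Probab.} {\bf 52}; arXiv:2303.02628.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz (2005). Small ball probability estimates in terms of
width. {\it Studia Math.} {\bf 169}, 305--314.

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan (2025). Edgeworth expansion on Wiener chaos.
arXiv:2510.14002.

\bibitem{NV} L. Neufcourt and F. Viens (2016). A third-moment theorem and precise asymptotics for
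variations of stationary Gaussian sequences. {\it ALEA} {\bf 13}, 239--264.

\bibitem{NN} I. Nourdin and D. Nualart (2016). Fisher information and the fourth moment theorem.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 52}. We refer to the December 2013 version,
arXiv:1312.5841.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus:
From Stein's Method to Universality}. Cambridge University Press.

\bibitem{NPopt} I. Nourdin and G. Peccati (2015). The optimal fourth moment theorem. {\it Proc. Amer.
Math. Soc.} {\bf 143}, 3123--3133.

\bibitem{NPS} I. Nourdin, G. Peccati and Y. Swan (2014). Entropy and the fourth moment phenomenon.
{\it J. Funct. Anal.} {\bf 266}, 3170--3207.

\bibitem{NuPe} D. Nualart and G. Peccati (2005). Central limit theorems for sequences of multiple
stochastic integrals. {\it Ann. Probab.} {\bf 33}, 177--193.

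\bibitem{PV} G. Paouris and P. Valettas (2018). A Gaussian small deviation inequality for convex
functions. {\it Ann. Probab.} {\bf 46}, 1441--1454.

\bibitem{ST} M. Schulte and C. Th\"ale (2016). Cumulants on Wiener chaos: moderate deviations and the
fourth moment theorem. {\it J. Funct. Anal.} {\bf 270}, 2223--2248.

\bibitem{TY} C. A. Tudor and N. Yoshida (2019). Asymptotic expansion for vector-valued sequences of
random variables with focus on Wiener chaos. {\it Stochastic Process. Appl.} {\bf 129}, 3499--3526.

\end{thebibliography}
\end{document}
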